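# The ∞(x)-Laplace problem: uniqueness for measurable exponents and $C^{1,\beta}$ regularity up to the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lindqvist and Lukkari proved that the Dirichlet problem associated with $\min_u\max_x|\nabla u|^{p(x)}$ has a unique Lipschitz solution when $p$ is $C^1$ and the boundary data are Lipschitz. We prove uniqueness for measurable $p$ and continuous data. For Hölder continuous $p$ we show that the solution is $C^{1,\beta}$, up to the boundary when the domain and the data are $C^{1,\sigma}$. The boundary estimate is new even for ∞-harmonic functions.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. Let $p$ be measurable with $0<p_-\le p\le p_+<\infty$, and put
$$F(u,O)=\operatorname*{ess\,sup}_{x\in O}|\nabla u(x)|^{p(x)}.$$
A locally Lipschitz function $u$ is an *absolute minimizer* if $F(u,O)\le F(v,O)$ whenever $O\Subset\Omega$ is open and $v\in C(\overline O)$ is locally Lipschitz in $O$ with $v=u$ on $\partial O$. For differentiable $p$ the corresponding equation is
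$$\Delta_\infty u+|\nabla u|^2\ln|\nabla u|\,\langle\nabla u,\nabla\ln p\rangle=0,\qquad \Delta_\infty u=\sum u_{x_i}u_{x_j}u_{x_ix_j}.\tag{1.1}$$
The main theorem of Lindqvist and Lukkari [LL] assumes that $p\in C^1(\Omega)\cap W^{1,\infty}(\Omega)$, that $p>1$, and that the boundary data are Lipschitz. It gives a unique viscosity solution of (1.1), which belongs to $W^{1,\infty}(\Omega)$.

### Previous results

*Uniqueness.* The case of constant $p$ is due to Jensen [J]. Miao, Wang and Zhou [MWZ] proved uniqueness of absolute minimizers, with continuous data, for a large class of lower semicontinuous Hamiltonians $H(x,\xi)$ that are convex in $\xi$. For $H=|\xi|^{p(x)}$, lower semicontinuity is equivalent to continuity of $p$: take $|\xi|=2$ and $|\xi|=1/2$. For measurable dependence on $x$, there are general existence theorems [CDP, LZ], and uniqueness is known for Hamiltonians that are homogeneous in $\xi$ of a fixed degree [KSZ, GXY].

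*Interior regularity.* For ∞-harmonic functions, that is, viscosity solutions of $\Delta_\infty h=0$, one has the following estimate.

> **(R)** There are $\alpha=\alpha(n)\in(0,1/3]$ and $C=C(n)$ such that every bounded ∞-harmonic function $h$ in $B_1$ satisfies $[\nabla h]_{C^{0,\alpha}(B_{1/2})}\le C\operatorname{osc}_{B_1}h$.

For $n=2$ this is due to Evans and Savin [ES]; any $\alpha<1/3$ is allowed by [STU, Theorem 1.3], which builds on [X]. For $n\ge3$ it is Theorem 1.1 of the recent preprint [O]. I know of no $C^1$ theorem for (1.1) with nonconstant $p$, even in the plane. For $\Delta_\infty u=g$, Lindgren [L] proved everywhere differentiability when $g\in C^1$.

*Boundary regularity.* Wang and Yu [WY] proved that ∞-harmonic functions are differentiable at boundary points when the domain and the data are $C^1$. They also proved $C^1(\overline\Omega)$ regularity when $n=2$ and the domain and the data are $C^2$. The preprint [O] makes no claim at the boundary.

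### New results

For $a,b>0$ write $a*b=ab/(1+a+b)$. For $0<\sigma\le1$ put $\kappa=\sigma/(4-\sigma)$. The absolute constant $\alpha_0>0$ is that of Theorem 2.

**Theorem 1.** Let $p$ be measurable with $0<p_-\le p\le p_+<\infty$.

**(a)** Any two absolute minimizers $u,v\in C(\overline\Omega)$ satisfy
$$\max_{\overline\Omega}(u-v)=\max_{\partial\Omega}(u-v).$$
For each $f\in C(\partial\Omega)$ there is exactly one absolute minimizer $u\in C(\overline\Omega)$ with boundary values $f$. It is Lipschitz if $f$ is. Under the hypotheses of [LL], it is the viscosity solution of (1.1).

**(b)** If $p\in C^{0,\sigma}_{\rm loc}(\Omega)$, then $u\in C^{1,\beta}_{\rm loc}(\Omega)$ with $\beta=\kappa*\alpha$.

**(c)** If $p\in C^{0,\sigma}(\overline\Omega)$, and $\partial\Omega$ and $f$ are of class $C^{1,\sigma}$, then $u\in C^{1,\beta'}(\overline\Omega)$ with $\beta'=(\kappa*\alpha_0)*\alpha$.

In particular, every solution constructed in [LL] has a locally Hölder continuous gradient. In the plane, every exponent below $1/15$ is allowed. The exponents are not claimed to be optimal.

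The Hölder hypothesis on $p$ cannot be dropped. If $p=p(x_1)$, then $u=\int_0^{x_1}2^{1/p(t)}\,dt$ is an absolute minimizer. Indeed, a competitor with $F(v,O)<2$ would have $\partial_1(u-v)>0$ a.e., whereas $\int_O\partial_1(u-v)=0$. This $u$ is $C^{1,\beta}$ only if $p$ is $C^{0,\beta}$.

Part (c) rests on the following estimate, whose constants do not depend on the dimension. Write $B_r^+=B_r\cap\{x_n>0\}$.

**Theorem 2.** There is an absolute constant $\alpha_0>0$ with the following property. Let $h$ be $1$-Lipschitz on $\overline{B_1^+}$, ∞-harmonic in $B_1^+$, and equal to $\tau x_1$ on $\{x_n=0\}$, where $0\le\tau\le1$. Then for some $a_*\in[-1,1]$,
$$|h(x)-\tau x_1-a_*x_n|\le3x_n|x|^{\alpha_0}\qquad\text{in }B_1^+ .$$

The method also applies to the ∞-Poisson equation with a merely bounded right-hand side.

**Corollary 3.** Let $u\in C(\overline\Omega)$ satisfy $-N\le\Delta_\infty u\le N$ in the viscosity sense. Then $u\in C^{1,\beta}_{\rm loc}(\Omega)$ for some $\beta=\beta(n)>0$. If $\partial\Omega$ and $u|_{\partial\Omega}$ are $C^{1,\sigma}$, then $u\in C^{1,\beta'}(\overline\Omega)$ for some $\beta'=\beta'(n,\sigma)>0$.

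### Results used

Estimate (R) is quoted without proof. It is used only for Theorem 1(b),(c) and Corollary 3, which therefore rely on [O] when $n\ge3$. Theorem 1(a) and Theorem 2 are independent of it.

We also use two classical facts [J, CEG].

* Any $K$-Lipschitz function on the boundary of a bounded open set has a $K$-Lipschitz ∞-harmonic extension.
* An ∞-harmonic function $h\in C(\overline O)$, with $O$ bounded, enjoys *comparison with cones*: for $a\ge0$, the functions $\pm h-a|\cdot-z|$ attain their maxima over $\overline O$ on $\partial(O\setminus\{z\})$.

## 2. Two discrete lemmas

Let $X\subset\mathbb R^n$ be compact and let $I\subset X$. Let $c:X\times X\to[0,\infty]$ be symmetric with $c(x,x)=0$. For bounded $U:X\to\mathbb R$ define
$$S^+U(x)=\sup_{y\in X}\,[U(y)-U(x)-c(x,y)],\qquad S^-U=S^+(-U).$$
Both are nonnegative. Assume that $\delta,\mu>0$ satisfy
$$x\in I,\ |y-x|\le\delta\quad\Longrightarrow\quad y\in X\ \text{ and }\ c(x,y)\le\mu.\tag{2.1}$$
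Put $\Theta=4\mu\operatorname{diam}(X)/\delta$. The first lemma adapts the patching device of [CGW, AS2].

**Lemma 2.1.** Let $V$ be bounded, with $S^+V\le S^-V$ on $I$. Then there is a function $W$ such that $V\le W\le V+\Theta$ on $X$ and $\max(S^+W,\mu)\le S^-W$ on $I$.

*Proof.* Let $Z=\{x\in I:S^-V(x)\le\mu\}$. Then
$$|V(y)-V(x)|\le c(x,y)+\mu\qquad(x\in Z,\ y\in X).\tag{2.2}$$
Define
$$W(x)=\inf\Big\{V(x_k)+\sum_{i<k}\big(c(x_i,x_{i+1})+\mu\big)\Big\},$$
where the infimum is over chains $x=x_0,\dots,x_k$, $k\ge0$, with $x_i\in Z$ for $i<k$ and $x_k\in X\setminus Z$. Then $W=V$ off $Z$, and $W\ge V$ by (2.2). A straight chain with steps of length $\delta$ leaves $Z$ after at most $\operatorname{diam}(X)/\delta$ steps. Hence (2.1) and (2.2) give $W\le V+\Theta$.

For $x\in Z$ we have $W(x)=\inf_y[W(y)+c(x,y)]+\mu$, that is, $S^-W(x)=\mu$. For $x\in I\setminus Z$, every $y$ with $V(x)-V(y)-c(x,y)>\mu$ lies outside $Z$ by (2.2), so $S^-W(x)\ge S^-V(x)>\mu$. Thus $S^-W\ge\max(\mu,S^-V)$ on $I$.

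Finally let $x\in I$ and consider $W(y)-W(x)-c(x,y)$. If $y\in Z$, it is at most $S^-W(y)=\mu$. If $y\notin Z$, it is at most $S^+V(x)\le S^-V(x)$. Hence $S^+W(x)\le S^-W(x)$. ∎

**Lemma 2.2.** Let $U,V$ be bounded, with $S^-U\le S^+U$ and $S^+V\le S^-V$ on $I$. Then
$$\sup_X(U-V)\le\sup_{X\setminus I}(U-V)+\Theta.$$

*Proof.* Take $W$ from Lemma 2.1 and put $E=\sup_X(U-W)-(U-W)\ge0$. It suffices to prove $\inf_{X\setminus I}E=0$.

Since $U(y)-U(x)\le W(y)-W(x)+E(x)$, on $I$ we have
$$S^-U\le S^+U\le S^+W+E\le S^-W+E.$$
Given $0<\eta\le\mu/2$ and $x\in I$, choose $x'$ with $W(x)-W(x')-c(x,x')\ge S^-W(x)-\eta$. Then $W(x')\le W(x)-\mu/2$. Moreover
$$U(x)-U(x')\le c(x,x')+S^-U(x)\le W(x)-W(x')+\eta+E(x),$$
so $E(x')\le2E(x)+\eta$.

Start at a point where $E\le\eta$ and iterate. We leave $I$ after at most $N=2\operatorname{osc}W/\mu$ steps, at a point where $E\le2^{N+1}\eta$. Let $\eta\to0$. ∎

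## 3. Measurable exponents: proof of Theorem 1(a)

We follow the strategy of [AS1, ACJS, MWZ], in which a Hamilton–Jacobi flow turns absolute minimizers into solutions of difference inequalities. A measurable exponent cannot be evaluated along curves. We therefore build the action from intrinsic distances alone.

Multiplying $p$ by a positive constant does not change the absolute minimizers. After extending $p$, we may assume in §§3.1–3.3 that $2\le p\le P$ on $\mathbb R^n$.

### 3.1. Distances and action

For $\lambda\ge0$, call a Lipschitz function $\phi$ on $\mathbb R^n$ *$\lambda$-admissible* if $|\nabla\phi|\le\lambda^{1/p}$ a.e. Put
$$d_\lambda(x,y)=\sup\{\phi(y)-\phi(x):\phi\text{ is }\lambda\text{-admissible}\}.$$
Let $\underline m(\lambda)$ and $\overline m(\lambda)$ be the smaller and the larger of $\lambda^{1/2}$ and $\lambda^{1/P}$. Then
$$\underline m(\lambda)|x-y|\le d_\lambda(x,y)\le\overline m(\lambda)|x-y|,\qquad k^{1/P}d_\lambda\le d_{k\lambda}\le k^{1/2}d_\lambda\quad(k\ge1).\tag{3.1}$$
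Since $\lambda^{1/p}$ is concave in $\lambda$, so is $d_\lambda(x,y)$. For $\lambda>0$, $d_\lambda$ is a metric with the following standard properties.

**(D1)** *A function that is $1$-Lipschitz for $d_\lambda$ on an open set $O$ satisfies $|\nabla\phi|^p\le\lambda$ a.e. in $O$.* The admissible class is closed under finite maxima, finite minima and locally uniform limits. Hence it contains $d_\lambda(z,\cdot)$. It then contains $\inf_{z\in O}[\phi(z)+d_\lambda(z,\cdot)]$, which equals $\phi$ on $O$.

**(D2)** *A Lipschitz function with $|\nabla\phi|^p\le\lambda$ a.e. near $x_0$ is $1$-Lipschitz for $d_\lambda$ near $x_0$.* For small $R$, truncate $\phi-\phi(x_0)$ between $\pm\underline m(\lambda)(R-|x-x_0|)_+$. The result is admissible and equals $\phi-\phi(x_0)$ near $x_0$.

**(D3)** *The metric $d_\lambda$ is geodesic.* If the open $d_\lambda$-balls with centres $x,y$ and radii $r,r'$ are disjoint, then $\min(d_\lambda(x,\cdot),r)-\min(d_\lambda(y,\cdot),r')$ is admissible. So $d_\lambda(x,y)\ge r+r'$. Thus approximate midpoints exist, and compactness of closed balls gives geodesics.

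Let $L_\lambda(\gamma)$ be the $d_\lambda$-length of a rectifiable curve $\gamma$. It is a limit of partition sums, hence concave in $\lambda$. For $\lambda>0$ let $\theta_\lambda(\gamma)$ be its right derivative in $\lambda$. This quantity is additive under concatenation, and (3.1) gives
$$\frac{L_\lambda(\gamma)}{P\lambda}\le\theta_\lambda(\gamma)\le\frac{L_\lambda(\gamma)}{2\lambda}.\tag{3.2}$$
For $t\ge0$ define the *action*
$$A_t(\gamma)=\sup_{\lambda\ge0}\,[L_\lambda(\gamma)-t\lambda].$$
It is lower semicontinuous under uniform convergence of curves. By concavity,
$$A_t(\gamma)=L_\nu(\gamma)-t\nu\qquad\text{if }t=\theta_\nu(\gamma).\tag{3.3}$$
For a concatenation $\gamma=\gamma_1\gamma_2$ and $t>0$,
$$A_t(\gamma)=\min\{A_{t_1}(\gamma_1)+A_{t_2}(\gamma_2):t_1+t_2=t,\ t_i\ge0\}.\tag{3.4}$$
The inequality "$\le$" is clear, as is equality for a constant curve. For nonconstant $\gamma$, (3.1) shows that the supremum defining $A_t(\gamma)$ is attained at some $\lambda_0\in(0,\infty)$. Then $t$ is a supergradient of $L_\lambda(\gamma_1)+L_\lambda(\gamma_2)$ at $\lambda_0$. Splitting $t$ into supergradients $t_1,t_2\ge0$ of the two summands gives equality.

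### 3.2. Ascending curves

Let $u$ be an absolute minimizer, and put $\Lambda_u(x)=\lim_{r\to0}F(u,B_r(x))$. This function is upper semicontinuous. Suppose that $\gamma$ runs from $x$ to $y$ in $\Omega$ and that $\Lambda_u\le\nu$ on $\gamma$. Applying (D2) with $\lambda\downarrow\nu$ gives $u(y)-u(x)\le L_\nu(\gamma)$. Hence
$$u(y)-u(x)-A_t(\gamma)\le t\nu\qquad(t\ge0).\tag{3.5}$$

**Lemma 3.1.** Let $O\Subset\Omega$ be open, $z\notin O$ and $\lambda>0$. If $u\le a+d_\lambda(z,\cdot)$ on $\partial O$, then the same holds in $O$.

*Proof.* Let $O'\subset O$ be the open set where the inequality fails. Equality holds on $\partial O'$, so $F(u,O')\le\lambda$ by minimality and (D1). If $x\in O'$, follow a geodesic from $x$ to $z$ until it first meets $\partial O'$, at $x'$. By (D2),
$$u(x)\le u(x')+d_\lambda(x',x)=a+d_\lambda(z,x),$$
a contradiction. ∎

**Lemma 3.2.** Let $\Lambda_u(x)\ge\nu>0$ and $t\ge0$. Suppose that $\overline B_R(x)\subset\Omega$ with $R\ge Pt\max(1,\nu)$. Then there is a curve $\gamma$ in $\overline B_R(x)$ from $x$ to a point $y$ such that
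$$\Lambda_u(y)\ge\nu,\qquad u(y)-u(x)-A_t(\gamma)\ge t\nu.$$

*Proof.* We may assume $t>0$. We first construct one step. Suppose that $\Lambda_u(z)\ge\nu$ and that the closed $d_\nu$-ball of radius $r$ about $z$ lies in $\Omega$. Let $z'$ maximize $u$ on $\Sigma=\{d_\nu(z,\cdot)=r\}$. We claim that
$$u(z')\ge u(z)+r,\qquad\Lambda_u(z')\ge\nu.\tag{3.6}$$

Suppose the first inequality fails. Then for some $\nu'<\nu$ and all $\zeta$ near $z$, we have $u\le u(\zeta)+d_{\nu'}(\zeta,\cdot)$ on $\Sigma$. Lemma 3.1, applied in the ball punctured at $\zeta$, extends this to the ball. Now (D1) gives $\Lambda_u(z)\le\nu'$, which is false.

The first inequality and Lemma 3.1 give $u\le u(z')-r+d_\nu(z,\cdot)$ in the ball. Therefore $u(z')-u(\zeta)\ge d_\nu(\zeta,z')$ for all $\zeta$ on a geodesic from $z$ to $z'$. By (D2) and (3.1), this rules out $\Lambda_u(z')<\nu$. So (3.6) holds.

Starting at $x$, take $N$ such steps with $r=P\nu t/N$, and join consecutive points by $d_\nu$-geodesics. All balls used lie in $\overline B_R(x)$, because $\nu/\underline m(\nu)\le\max(1,\nu)$. The resulting curve has $L_\nu=P\nu t$, so $\theta_\nu\ge t$.

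By additivity and (3.2), $\theta_\nu$ varies continuously along initial subarcs. Hence some initial subarc $\gamma_N$, ending at $y_N$, has $\theta_\nu(\gamma_N)=t$. The point $y_N$ is within $O(1/N)$ of a vertex, at which $\Lambda_u\ge\nu$. By (3.6), $u(y_N)-u(x)\ge L_\nu(\gamma_N)-O(1/N)$. Then (3.3) gives
$$u(y_N)-u(x)-A_t(\gamma_N)\ge t\nu-O(1/N).$$
Parametrize the curves with constant speed and pass to a uniformly convergent subsequence. The semicontinuity of $A_t$ and $\Lambda_u$ completes the proof. ∎

### 3.3. Comparison

Let $u,v\in C(\overline\Omega)$ be absolute minimizers. Fix an open set $G\Subset\Omega$ and put $X=\overline G$. Choose $\bar\nu\ge1$ with $\Lambda_u,\Lambda_v\le\bar\nu$ on $X$. For $0<t\le1$ set
$$c(x,y)=\inf\{A_t(\gamma):\gamma\text{ joins }x\text{ to }y\text{ in }\mathbb R^n\},$$
$$R=(1+\operatorname{osc}u+\operatorname{osc}v+P\bar\nu)\,t^{1/P},\qquad I=\{x\in G:\operatorname{dist}(x,\partial G)>3R\}.$$
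Using the operators of Section 2, put $U=u+S^+u$ and $V=v-S^-v$.

The choice $\lambda=1/t$ gives $A_t(\gamma)\ge t^{-1/P}|\gamma|-1$, where $|\gamma|$ is the Euclidean length. So a curve of action at most $\operatorname{osc}u+\operatorname{osc}v$ has length at most $R$. In particular, $U\to u$ and $V\to v$ uniformly on $X$ as $t\to0$.

We claim that
$$S^-U\le S^+u\le S^+U\qquad\text{on }I.\tag{3.7}$$
The first inequality follows from $U(y)\ge u(x)-c(x,y)$.

For the second, let $x\in I$ and assume $S^+u(x)>0$. Take any curve $\gamma$ from $x$ to a point $y\in X$ with
$$J:=u(y)-u(x)-A_t(\gamma)>0.$$
It lies in $\overline B_R(x)$. Let $\Lambda_u$ attain its maximum $\nu$ on $\gamma$ at $z$. Split $\gamma=\gamma_1\gamma_2$ at $z$, and choose $t_1,t_2$ attaining the minimum in (3.4). By (3.5),
$$0<J\le t\nu,\qquad u(y)-u(z)-A_{t_2}(\gamma_2)\le t_2\nu.$$
Replace $\gamma_2$ by the curve that Lemma 3.2 provides for the point $z$ and the time $t_2$. Its endpoint $y'\in\overline B_{2R}(x)$ satisfies
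$$\Lambda_u(y')\ge\nu,\qquad u(y')-u(x)-c(x,y')\ge J.$$
Apply Lemma 3.2 again, at $y'$ with time $t$. It gives $S^+u(y')\ge t\nu\ge J$. Therefore
$$S^+U(x)\ge U(y')-U(x)-c(x,y')\ge2J-S^+u(x).$$
Letting $J\to S^+u(x)$ proves (3.7). The same argument for $-v$ gives $S^+V\le S^-V$ on $I$.

Let $0<\eta<1$. If $|x-y|\le\eta t$, then the straight segment and Young's inequality give
$$c(x,y)\le t\sup_{\lambda\ge0}[\eta\,\overline m(\lambda)-\lambda]\le t\eta^{P/(P-1)}.$$
Thus (2.1) holds with $\delta=\eta t$ and $\mu/\delta=\eta^{1/(P-1)}$. Lemma 2.2, with $\eta\to0$, gives $\sup_X(U-V)=\sup_{X\setminus I}(U-V)$. Letting $t\to0$ yields $\max_{\overline G}(u-v)=\max_{\partial G}(u-v)$. Exhausting $\Omega$ by such sets $G$ proves comparison, and hence uniqueness.

### 3.4. Existence

This is the usual approximation by integral functionals (cf. [CDP, LL]).

First let $f$ be Lipschitz, and extend it to $\mathbb R^n$. For large $k$, let $u_k$ minimize $\int_\Omega|\nabla w|^{kp}/(kp)\,dx$ over $f+W_0^{1,n+1}(\Omega)$. Extend $u_k$ by $f$ outside $\Omega$.

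Suppose that $\int_E|\nabla u_k|^{kp}/(kp)\le C\lambda^k$ on some measurable $E\subset\Omega$ for all large $k$. Hölder's inequality then gives
$$\limsup_{k\to\infty}\int_E|\nabla u_k|^{jp}\le|E|\lambda^j\qquad\text{for each }j.\tag{3.8}$$
By weak lower semicontinuity, followed by $j\to\infty$, any weak limit $u$ satisfies $F(u,E)\le\lambda$.

Comparison with $f$ shows that (3.8) holds for $E=\Omega$ and $\lambda=F(f,\Omega)$. So a subsequence of $u_k$ converges uniformly, and weakly in $W^{1,n+1}(\Omega)$. Any such limit $u$ is Lipschitz on $\mathbb R^n$ and equals $f$ off $\Omega$.

Let $v$ be a competitor for $u$ on $O$, let $\lambda=F(v,O)<\infty$, and let $\eta>0$. For large $k$ in the subsequence, the set $O_k=\{x\in O:u_k>v+\eta\}$ is compactly contained in $O$ and contains $E=\{x\in O:u>v+2\eta\}$. Replacing $u_k$ by $v+\eta$ on $O_k$ and using minimality gives (3.8) for this $E$.

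Hence $|\nabla u|^p\le\lambda$ a.e. on $\{u>v\}$, and by symmetry a.e. on $\{u<v\}$. On $\{u=v\}$ the gradients agree a.e. So $u$ is an absolute minimizer. Under the hypotheses of [LL], the viscosity solution is a uniform limit of these same minimizers [LL, Section 2], so it equals $u$.

For continuous $f$, take Lipschitz functions $f_j\to f$ uniformly. By comparison, the corresponding absolute minimizers $u^j$ converge uniformly to some $u$. If $\overline B_r(x)\subset\Omega$ and $\underline m(\lambda)r\ge\sup_j\operatorname{osc}u^j$, Lemma 3.1 gives $|u^j(y)-u^j(x)|\le\overline m(\lambda)|y-x|$ on $B_r(x)$. So the $u^j$ are locally equi-Lipschitz.

Given a competitor $v$ for $u$, the truncation above gives $F(u^j,E)\le F(v,O)$ for large $j$. This bound passes to the limit, and as before $u$ is an absolute minimizer. Theorem 1(a) is proved. ∎

## 4. The boundary estimate: proof of Theorem 2

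As in Krylov's boundary estimate for uniformly elliptic equations, we trap $h$ between two planes and shrink the gap. The equation transmits information only near the gradient direction, so we work in thin tubes, in the spirit of [ES]. Each tube points along the gradient of the *steeper* plane. This choice lets one argument cover transversal, tangential and vanishing gradients.

Put $v_c=\tau e_1+ce_n$. The quantity $|v\wedge x|=(|v|^2|x|^2-(v\cdot x)^2)^{1/2}$ is a seminorm in each variable. For nonzero $v,x$,
$$\frac{|v\wedge x|^2}{2|v||x|}\le|v||x|-v\cdot x\le\frac{|v\wedge x|^2}{2\,v\cdot x},\tag{4.1}$$
where the second inequality requires $v\cdot x>0$.

Let $J=[a,b]$ be an interval of length $\omega>0$. Choose an endpoint $c$ of maximal modulus, so that $\omega\le2|c|$. Define
$$T(J,r)=\{x:\ x_n\ge0,\ |x|\le r,\ |v_c\wedge x|\le r\sqrt{|c|\omega}\,\}.$$
We say that $h$ is *$J$-trapped* on a set if $v_a\cdot x\le h(x)\le v_b\cdot x$ there. Fix $\varepsilon=10^{-5}$ and $\vartheta=1-\varepsilon^2/2$.

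**Lemma 4.1.** Let $r\le1$. If $h$ is $J$-trapped on $T(J,r)$, then it is $J'$-trapped on $T(J,\varepsilon r/6)$ for some interval $J'\subset J$ of length $\vartheta\omega$.

*Proof.* **Normalization.** If necessary, replace $h$ by $-h(-x_1,x_2,\dots,x_n)$ and $J$ by $-J$, so that $c=b\ge|a|$. Next replace $h$ by $h(rx)/(r|v_b|)$ and divide $\tau,a,b$ by $|v_b|$. Now $r=1$ and $e:=v_b$ is a unit vector. The Lipschitz bound is not used in this lemma.

Let $\Pi$ be the orthogonal projection onto $e^\perp$, and put
$$\lambda=\varepsilon\sqrt{b\omega},\qquad Q(\rho,w)=\{x:x_n\ge0,\ |x|\le\rho,\ |\Pi x|\le w\}.$$
The two tubes in the statement are $Q(1,\lambda/\varepsilon)$ and $Q(\varepsilon/6,\lambda/6)$. Since $\omega\le2b\le2$,
$$\lambda\le\sqrt2\,\varepsilon b,\qquad\varepsilon\omega\le\sqrt2\,\lambda.\tag{4.2}$$
From $x_n=b\,(e\cdot x)+e_n\cdot\Pi x$ we get, for $x_n\ge0$,
$$|x_n-b\,(e\cdot x)|\le|\Pi x|,\qquad|x|\le(x_n+2|\Pi x|)/b.\tag{4.3}$$

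Define
$$D(z)=e\cdot z-h(z),\qquad\mathcal E(z)=|z|-e\cdot z\ge0.$$
Then $D\ge0$ on $Q(1,\lambda/\varepsilon)$, and $D=0$ where $z_n=0$. For $k\ge-1$ consider
$$\Phi_{x,k}(z)=D(z)+\mathcal E(z-x)+k|z-x|=e\cdot x+(1+k)|z-x|-h(z).$$
By comparison with cones, if $Q$ is one of the tubes below and $x\in Q$, then $\Phi_{x,k}$ attains its minimum over $Q$ on $\partial Q\cup\{x\}$.

**Foot points.** Let $y\in Q(\varepsilon/6,\lambda/6)$ and $b'\in[b-\omega/20,b]$. Then $b'\ge0.9b$, and $y_n\le\varepsilon b/2$ by (4.2) and (4.3). So we can write
$$y=\xi+tv_{b'},\qquad\xi_n=0,\quad0\le t\le\varepsilon.$$
Since $|\Pi v_{b'}|\le\omega/20$,
$$|\Pi(\xi+t'v_{b'})|\le\lambda/6+\varepsilon\omega/20\le\lambda/4\qquad(0\le t'\le\varepsilon).\tag{4.4}$$
In particular $|\xi|\le\varepsilon$, by (4.2) and (4.3).

We distinguish two cases according to the size of $D$ on the cap $\Sigma=Q(1/4,3\lambda)\cap\{|z|=1/4\}$.

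**Case 1: $D\ge\lambda^2$ on $\Sigma$.** Define $b'>0$ by $b^2-b'^2=2\lambda^2-\lambda^4$. Then $|v_{b'}|=1-\lambda^2$ and
$$\varepsilon^2\omega/2\le b-b'\le2\varepsilon^2\omega.$$
Let $y$ and $\xi$ be as above. We check that $\Phi_{\xi,-\lambda^2}\ge0$ on $\partial Q(1/4,3\lambda)$, where $|z-\xi|\le1$.

* On $\Sigma$ we have $D\ge\lambda^2$.
* Where $|\Pi z|=3\lambda$, (4.1) and (4.4) give $\mathcal E(z-\xi)\ge2\lambda^2$.
* Where $z_n=0$, we have $h(z)-h(\xi)\le\tau|z-\xi|\le(1-\lambda^2)|z-\xi|$.

Hence $\Phi_{\xi,-\lambda^2}(y)\ge0$. This says that $h(y)\le h(\xi)+|v_{b'}||y-\xi|=v_{b'}\cdot y$. So $J'=[a,b-\varepsilon^2\omega/2]$ works.

**Case 2: $D(z_0)<\lambda^2$ for some $z_0\in\Sigma$.** By (4.2) and (4.3), $e\cdot z_0\ge-5\varepsilon$. Since also $|e\cdot z_0|\ge1/4-3\lambda$, we have $e\cdot z_0\ge3/16$. We first prove that
$$D\le600\lambda^2\quad\text{on }Q(1/8,3\lambda).\tag{4.5}$$
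Fix $x$ in this set and put $d=\min(D(x),600\lambda^2)$. Then $\Phi_{x,4d/3}\ge d$ at $x$. The same holds at each $z\in\partial Q(1,\lambda/\varepsilon)$:

* It is clear if $|z-x|\ge3/4$, and in particular if $|z|=1$.
* If $|\Pi z|=\lambda/\varepsilon$ and $|z-x|\le3/4$, then $\mathcal E(z-x)\ge\lambda^2/(8\varepsilon^2)\ge d$.
* If $z_n=0$, write $h(x)=v_q\cdot x$ with $q\in J$. Since $|q|\le b$, we have $h(z)-h(x)=v_q\cdot(z-x)\le|z-x|$. This is the inequality $D(z)+\mathcal E(z-x)\ge D(x)$.

Therefore $\Phi_{x,4d/3}(z_0)\ge d$. Now $|z_0-x|\le3/8$, $e\cdot(z_0-x)\ge1/16$ and $|\Pi(z_0-x)|\le6\lambda$. So (4.1) gives
$$d\le\lambda^2+288\lambda^2+d/2.$$
Thus $d\le578\lambda^2$, which proves (4.5).

Now take $b'=b-\omega/20$ and $v=v_{b'}$. With $y$ and $\xi$ as above, put
$$x=\xi+\varepsilon v,\qquad\psi(z)=v\cdot x-|v||z-x|,\qquad G=\{0\le z_n\le\varepsilon b',\ |\Pi z|\le3\lambda\}.$$
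By (4.2) and (4.3), $|z|\le10\varepsilon$ on $G$, so (4.5) applies there. By (4.4), $y\in G$ and $x$ lies on the top face of $G$. We have
$$h(z)-\psi(z)=\frac\omega{20}z_n+\big[|v||x-z|-v\cdot(x-z)\big]-D(z),$$
and the first two terms are nonnegative. We check that $h\ge\psi$ on $\partial G$.

* On the bottom, $D=0$.
* On the top, the first term is at least $\omega\varepsilon b/40=\lambda^2/(40\varepsilon)>600\lambda^2$.
* On the side, $|x-z|\le20\varepsilon$ and
$$|v\wedge(x-z)|\ge|\Pi(x-z)|-\frac\omega{20}|x-z|\ge\frac{11}4\lambda-\varepsilon\omega\ge\lambda.$$
Since $|v|\le1$, (4.1) shows that the bracket is at least $\lambda^2/(40\varepsilon)>600\lambda^2$.

Comparison with cones gives $h(y)\ge\psi(y)=v\cdot y$. So $h$ is $[b-\omega/20,b]$-trapped on the small tube, and $J'=[b-\vartheta\omega,b]$ works. ∎

*Proof of Theorem 2.* If $J'\subset J$, then $T(J',r/3)\subset T(J,r)$. Indeed, let $c,c'$ be the chosen endpoints. For $x\in T(J',r/3)$,
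$$|v_c\wedge x|\le|v_{c'}\wedge x|+\omega|x|\le(1+\sqrt2)\sqrt{|c|\omega}\;r/3.$$

The Lipschitz bound shows that $h$ is $[-1,1]$-trapped on $\overline{B_1^+}$. Iterating Lemma 4.1 gives nested intervals $J_k$ of length $\omega_k=2\vartheta^k$ such that $h$ is $J_k$-trapped on $T(J_k,(\varepsilon/18)^k)$. Since $|v_c|\le\sqrt2$ and $|c|\ge\omega_k/2$, this tube contains the closed half-ball of radius $(\vartheta\varepsilon/18)^k$.

Let $a_*$ be the common point of the $J_k$. On that half-ball, $|h(x)-v_{a_*}\cdot x|\le2\vartheta^kx_n$. Define $\alpha_0$ by $(\vartheta\varepsilon/18)^{\alpha_0}=\vartheta$. The estimate follows with the constant $2/\vartheta<3$. ∎

## 5. Hölder continuity of the gradient

Subtracting an affine function destroys the equation, so the usual Schauder iteration is not available. Instead we approximate $u$ by an ∞-harmonic function once, with a power rate, and use the approximation at a much smaller scale.

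We say that $u$ satisfies *condition (C)* in an open set $G$, with constants $\sigma$ and $M$, if for $w=\pm u$ and every ball $\overline B_{2s}(x)\subset G$,
$$2\max_{\overline B_s(x)}w\le w(x)+\max_{\overline B_{2s}(x)}w+Ms^{1+\sigma}.\tag{C}$$
By comparison with cones, ∞-harmonic functions satisfy (C) with $M=0$.

**Lemma 5.1.** If $p\in C^{0,\sigma}(G)$, every $K$-Lipschitz absolute minimizer in $G$ satisfies (C) with $M=C(K,p_\pm)[p]_{C^{0,\sigma}}$.

*Proof.* Put $a=(\max_{\overline B_{2s}(x)}w-w(x))/(2s)\in[0,K]$ and
$$O=\{y\in B_{2s}(x):w(y)>w(x)+a|y-x|\}.$$
The cone $w(x)+a|\cdot-x|$ is a competitor on $O$. So for a.e. $y\in O$,
$$|\nabla w(y)|\le\sup_{y'\in B_{2s}(x)}a^{p(y')/p(y)}\le a+\tfrac12Ms^\sigma.$$
Here we used that $a^q|\ln a|$ is bounded for $0<a\le K$ and $p_-/p_+\le q\le p_+/p_-$.

Follow the segment from $y\in O$ towards $x$ until it leaves $O$. This gives $w(y)\le w(x)+(a+\frac12Ms^\sigma)|y-x|$, which therefore holds throughout $B_{2s}(x)$. Taking $|y-x|\le s$ proves (C). ∎

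For $C^1$ exponents, a power-rate approximation by ∞-harmonic functions was proved by Lindgren and Lindqvist [LiL]. The next lemma requires only condition (C). It uses the ball maxima of [AS1].

**Lemma 5.2.** Let $G$ be open with $\operatorname{diam}G\le2r\le2$. Let $u,h$ be $K$-Lipschitz on $\overline G$. Suppose that $u$ satisfies (C) and that $h$ is ∞-harmonic in $G$. Then, with an absolute constant $C$,
$$\max_{\overline G}|u-h|\le\max_{\partial G}|u-h|+C(K+M)r^{1+\kappa}.$$

*Proof.* Divide by $K+M$ and rescale by $u\mapsto u(r\,\cdot)/r$. We may then assume $K=1$, $\operatorname{diam}G\le2$ and $M=r^\sigma$. Put $s=r^\kappa$, so that $Ms^{1+\sigma}=s^5$. By symmetry it suffices to show $u-h\le\max_{\partial G}(u-h)+Cs$. This is trivial if $s>1/44$, so let $s\le1/44$.

We use Section 2 with
$$X=\overline G,\qquad I=\{x\in G:\operatorname{dist}(x,\partial G)>2s\},\qquad\delta=s,\qquad\mu=s^2.$$
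Let $c(x,y)=0$ if $|x-y|\le s$, and $c(x,y)=\infty$ otherwise. Put
$$U(x)=\max_{X\cap\overline B_s(x)}u,\qquad V(x)=\min_{X\cap\overline B_s(x)}h.$$
For $x\in I$ we have $S^-U(x)\le U(x)-u(x)$ and $S^+U(x)=\max_{\overline B_{2s}(x)}u-U(x)$. So (C) gives $S^-U\le S^+U+s^5$ on $I$. In the same way, $S^+V\le S^-V$ on $I$.

Lemma 2.1 provides $W$ with $h-s\le W\le h+8s$. Adding the same constant to all these functions, we may assume $0\le W\le11$. The function $g(t)=t-st^2$ is increasing on $[0,22]$. Put $\widetilde W=g(W)$. At a point of $I$, the number $b=S^-W$ satisfies $\max(S^+W,s^2)\le b\le W$. Hence
$$S^-\widetilde W-S^+\widetilde W\ge2g(W)-g(W-b)-g(W+b)=2sb^2\ge2s^5.$$

Let $E=\sup_X(U-\widetilde W)-(U-\widetilde W)$. Then $S^+U\le S^+\widetilde W+E$ and $S^-\widetilde W\le S^-U+E$. It follows that $2s^5\le s^5+2E$ on $I$. So $E$ is bounded away from zero on $I$, and
$$\sup_X(U-\widetilde W)=\sup_{X\setminus I}(U-\widetilde W).$$
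Finally, $|U-u|+|\widetilde W-h|\le Cs$, and every point of $X\setminus I$ is within $2s$ of $\partial G$. ∎

**Proposition 5.3.** Let $u$ be Lipschitz on $\overline\Omega$ and satisfy (C) in $\Omega$. Then $u\in C^{1,\kappa*\alpha}_{\rm loc}(\Omega)$. If $\partial\Omega$ and $u|_{\partial\Omega}$ are $C^{1,\sigma}$, then $u\in C^{1,(\kappa*\alpha_0)*\alpha}(\overline\Omega)$.

*Proof.* Let $K$ be a Lipschitz constant of $u$, and put
$$\mathcal O(x,\rho)=\inf_{\ell\text{ affine}}\ \sup_{\Omega\cap B_\rho(x)}|u-\ell|.$$
By Campanato's characterization, a bound $\mathcal O(x,\rho)\le C\rho^{1+\beta}$ for small $\rho$, uniform in $x$, implies $C^{1,\beta}$ regularity. This holds locally, and up to the boundary in Lipschitz domains.

We use the following observation three times. Suppose that
$$\mathcal O(x,\rho)\le C\big(r^{1+a}+r(\rho/r)^{1+b}\big)\qquad(0<\rho\le r\le r_0).\tag{5.1}$$
Choosing $r$ so that $\rho=r^{1+a/(1+b)}$ gives $\mathcal O(x,\rho)\le2C\rho^{1+a*b}$ for small $\rho$.

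*Step 1: interior points.* Let $\overline B_r(x)\subset\Omega$ with $r\le1$, and let $h$ be the ∞-harmonic extension of $u|_{\partial B_r(x)}$. Lemma 5.2 gives $|u-h|\le Cr^{1+\kappa}$ on $B_r(x)$.

By (R), $h$ differs from its first-order Taylor polynomial at $x$ by at most $Cr(\rho/r)^{1+\alpha}$ on $B_\rho(x)$ when $\rho\le r/2$. For $r/2\le\rho\le r$ the same bound follows from Lipschitz continuity. Thus
$$\mathcal O(x,\rho)\le C\big(r^{1+\kappa}+r(\rho/r)^{1+\alpha}\big)\qquad(\rho\le r\le1,\ \overline B_r(x)\subset\Omega).\tag{5.2}$$
The observation (5.1) now gives the interior assertion.

*Step 2: boundary points.* Let $\xi\in\partial\Omega$. Choose coordinates and subtract a constant so that $\xi=0$, $u(0)=0$, the inner normal is $e_n$, and the tangential gradient of $u|_{\partial\Omega}$ at $0$ is $\tau e_1$ with $0\le\tau\le K$.

For small $r$ there is $\delta=Cr^{1+\sigma}\le r$, with constants independent of $\xi$, such that
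$$B_{3r}\cap\{x_n\ge\delta\}\subset\Omega\cap B_{3r}\subset\{x_n>-\delta\}.$$
Put $G=\delta e_n+B_r^+$. Each point $(x',\delta)$ of its flat face is within $2\delta$ of $\partial\Omega$, so $|u(x',\delta)-\tau x_1|\le Cr^{1+\sigma}$.

Let $h$ be ∞-harmonic in $G$ with boundary values $u(x)-u(x',\delta)+\tau x_1$. Then $h$ is $3K$-Lipschitz and equals $\tau x_1$ on the flat face. Since $\kappa\le\sigma$, Lemma 5.2 gives $|u-h|\le Cr^{1+\kappa}$ in $G$. Theorem 2, rescaled, gives an affine function $\ell$ with $|\nabla\ell|\le CK$ and
$$|h-\ell|\le Cr(\rho/r)^{1+\alpha_0}\qquad\text{on }\delta e_n+\overline{B_\rho^+},\quad\rho\le r.$$
Every point of $\Omega\cap B_\rho$ is within $2\delta$ of this set. Thus (5.1) holds at $\xi$ with $a=\kappa$ and $b=\alpha_0$. Consequently
$$\mathcal O(\xi,\rho)\le C\rho^{1+\beta_1},\qquad\beta_1=\kappa*\alpha_0<\kappa.\tag{5.3}$$
This step does not use (R).

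*Step 3: all points.* Let $x\in\overline\Omega$, and let $\rho\le r$ with $r$ small. If $\operatorname{dist}(x,\partial\Omega)>r$, then (5.2) applies. Otherwise $B_\rho(x)\subset B_{2r}(\xi)$ for some $\xi\in\partial\Omega$, and (5.3) gives $\mathcal O(x,\rho)\le Cr^{1+\beta_1}$. In both cases (5.1) holds with $a=\beta_1$ and $b=\alpha$, uniformly in $x$. ∎

*Proof of Theorem 1(b),(c).* For (b), apply Lemma 5.1 and Proposition 5.3 on balls compactly contained in $\Omega$. In (c), $f$ is Lipschitz, so $u$ is Lipschitz on $\overline\Omega$ by (a). The same two results then apply on $\Omega$ itself. ∎

*Proof of Corollary 3.* Choose $k>0$ with $\frac{64}{81}k^3>N$. For $a\ge0$ and $0\le\rho<R$, put
$$\phi(\rho)=a\rho+k\big(R^{4/3}-(R-\rho)^{4/3}\big).$$
Then $(\phi')^2\phi''<-N$ and $a\rho\le\phi(\rho)\le(a+\frac43kR^{1/3})\rho$. Let $w=\pm u$. By the viscosity inequality, $w-\phi(|\cdot-x|)$ has no local maximum in $\Omega\cap B_R(x)\setminus\{x\}$.

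Hence, for every open $O\subset\Omega\setminus\{x\}$ with $\overline O\subset B_R(x)$,
$$w\le w(x)+a|\cdot-x|\ \text{ on }\partial O\quad\Longrightarrow\quad w\le w(x)+\big(a+\tfrac43kR^{1/3}\big)|\cdot-x|\ \text{ in }O.$$
Taking $O=B_{2s}(x)\setminus\{x\}$ and $R=3s$ gives local Lipschitz continuity and condition (C) with exponent $1/3$.

If the boundary values are Lipschitz, take $R=2\operatorname{diam}\Omega$. Apply the implication first with $x\in\partial\Omega$ and $O=\Omega$, and then with $x\in\Omega$ and $O=\Omega\setminus\{x\}$. This shows that $u$ is Lipschitz on $\overline\Omega$.

Proposition 5.3 now applies, locally with exponent $1/3$ and globally with exponent $\min(\sigma,1/3)$. ∎

## References

[ACJS] S. Armstrong, M. Crandall, V. Julin, C. Smart, *Convexity criteria and uniqueness of absolutely minimizing functions*, Arch. Ration. Mech. Anal. 200 (2011).

[AS1] S. Armstrong, C. Smart, *An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions*, Calc. Var. PDE 37 (2010).

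[AS2] S. Armstrong, C. Smart, *A finite difference approach to the infinity Laplace equation and tug-of-war games*, Trans. Amer. Math. Soc. 364 (2012).

[CDP] T. Champion, L. De Pascale, F. Prinari, *Γ-convergence and absolute minimizers for supremal functionals*, ESAIM Control Optim. Calc. Var. 10 (2004).

[CEG] M. Crandall, L. C. Evans, R. Gariepy, *Optimal Lipschitz extensions and the infinity Laplacian*, Calc. Var. PDE 13 (2001).

[CGW] M. Crandall, G. Gunnarsson, P. Wang, *Uniqueness of ∞-harmonic functions and the eikonal equation*, Comm. PDE 32 (2007).

[ES] L. C. Evans, O. Savin, *$C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions*, Calc. Var. PDE 32 (2008).

[GXY] C.-Y. Guo, C.-L. Xiang, D. Yang, *$L^\infty$-variational problems associated to measurable Finsler structures*, Nonlinear Anal. 132 (2016).

[J] R. Jensen, *Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient*, Arch. Ration. Mech. Anal. 123 (1993).

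[KSZ] P. Koskela, N. Shanmugalingam, Y. Zhou, *Intrinsic geometry and analysis of diffusion processes and $L^\infty$-variational problems*, Arch. Ration. Mech. Anal. 214 (2014).

[L] E. Lindgren, *On the regularity of solutions of the inhomogeneous infinity Laplace equation*, Proc. Amer. Math. Soc. 142 (2014).

[LiL] E. Lindgren, P. Lindqvist, *Stability for the infinity-Laplace equation with variable exponent*, arXiv:1103.4736.

[LL] P. Lindqvist, T. Lukkari, *A curious equation involving the ∞-Laplacian*, arXiv:0902.1771.

[LZ] J. Liu, Y. Zhou, *A Rademacher type theorem for Hamiltonians $H(x,p)$ and application to absolute minimizers*, arXiv:2205.10503.

[MWZ] Q. Miao, C. Wang, Y. Zhou, *Uniqueness of absolute minimizers for $L^\infty$-functionals involving Hamiltonians $H(x,p)$*, arXiv:1509.04371.

[O] OpenAI, *Uniform interior $C^{1,\alpha}$ estimates for infinity-harmonic functions*, preprint, 4 October 2026, github.com/openai/math.

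[STU] A. Sobral, E. V. Teixeira, J. M. Urbano, *Qualitative-to-quantitative regularity for degenerate equations*, arXiv:2610.13137.

[WY] C. Wang, Y. Yu, *$C^1$-boundary regularity of planar infinity harmonic functions*, Math. Res. Lett. 19 (2012).

[X] K. Xu, *Infinity-harmonic functions and inverse mean curvature flow clusters*, arXiv:2607.06698.
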